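\documentclass[11pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Research Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Hammersley--Clifford Theorem for Constrained Models over Finite Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hammersley--Clifford theorem says that a strictly positive Markov random field factorizes over the cliques of its graph. It has been known since 1974 that this can fail under hard constraints.

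We determine the finite constraint languages, over any finite domain, for which the theorem remains true. They are those whose two binary projections are joined by a tolerant chain of idempotent polymorphisms. For every other language there are Markov fields, on graphs of bounded clique number, that need interactions among a constant fraction of all variables.

We also treat the homomorphisms into a fixed graph $H$, where every edge carries a constraint. Chandgotia [Trans.\ AMS, 2017] proved the theorem on bipartite graphs for dismantlable $H$. We give a necessary and sufficient condition on $H$, show that it goes beyond folding, and show that his result does not extend to non-bipartite graphs.
\end{abstract}

\section{Introduction}

Let $G$ be a finite graph whose vertex set $X$ is a set of variables with values in a finite domain $D$. A probability distribution $\mu$ on $D^X$ is a \emph{Markov random field} on $G$ if $x_A$ and $x_B$ are conditionally independent given $x_S$ whenever $S$ separates $A$ from $B$. It \emph{factorizes} over $G$ if
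\[
\mu(x)=\prod_{K}\psi_K(x_K),
\]
where $K$ ranges over the cliques of $G$ and the functions $\psi_K$ are nonnegative. A distribution that factorizes is a Markov random field. Hammersley and Clifford~\cite{HC71} proved the converse for strictly positive $\mu$ (see also~\cite{Besag74,Lauritzen96}). Their theorem is what allows one to pass from conditional independence assumptions to a model with few parameters.

Positivity rules out hard constraints, such as those of independent sets, colorings and height functions. Moussouris~\cite{Moussouris74} showed, with four binary variables on a cycle, that it cannot simply be dropped. This raised the following problem.

\begin{question}\label{q:main}
Under which hard constraints does every Markov random field factorize?
\end{question}

The restrictions on the \emph{graph} that guarantee factorization are understood: it holds for all supports exactly when $G$ is chordal (see Geiger, Meek and Sturmfels~\cite{GMS06}). For the \emph{constraints}, several sufficient conditions are known. The classical one is a \emph{safe symbol}, a value that can be given to any variable without violating a constraint. Kahle and Sullivant~\cite{KS24} proved factorization for binary variables whose support is a natural distributive lattice.

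The closest work to ours concerns supports of the form $\Hom(G,H)$, the set of homomorphisms from $G$ to a fixed graph $H$. Chandgotia and Meyerovitch~\cite{CM16} studied the $3$-colorings of the grid. Chandgotia~\cite{Chandgotia17} proved that, for bipartite $G$, the validity of the theorem is unaffected by folding vertices of $H$. In particular it holds when $H$ is dismantlable in the sense of Brightwell and Winkler~\cite{BW00}. This leaves open what happens for a graph $H$ with no folds, and whether $G$ has to be bipartite.

\paragraph{This paper:}
We answer Question~\ref{q:main} in two settings. In the first, the constraints come from an arbitrary fixed finite language and may be placed on any cliques of any graph. In the second, the support is $\Hom(G,H)$ for an arbitrary fixed $H$ and a bipartite $G$, or for a reflexive $H$ and an arbitrary $G$. All our graphs are finite. The results of~\cite{Chandgotia17,CM16} also cover infinite graphs, which we do not consider.

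\subsection{Main Results}

A \emph{constraint language} $\Gamma$ is a finite set of relations over $D$. An \emph{instance} $\Cc$ over $\Gamma$ consists of variables $X$ and constraints $R(v_1,\dots,v_k)$ with $R\in\Gamma$ and $v_i\in X$. Its set of solutions is $\Sol(\Cc)\subseteq D^X$.

\begin{definition}
A \emph{$\Gamma$-model} is a satisfiable instance $\Cc$ over $\Gamma$, together with a graph $G$ on $X$ in which the variables of each constraint form a clique. The language $\Gamma$ has the \emph{Hammersley--Clifford property} if, in every $\Gamma$-model, every Markov random field on $G$ with support $\Sol(\Cc)$ factorizes over $G$.
\end{definition}

The classical theorem is the case $\Gamma=\emptyset$. The dividing line is given by the following condition.

\begin{definition}\label{def:chain}
A \emph{tolerant chain} for $\Gamma$ is a sequence of operations $\tau_0,\dots,\tau_m:D^2\to D$ such that $\tau_0(a,b)=a$, $\tau_m(a,b)=b$ and $\tau_j(a,a)=a$ for all $a,b,j$, and
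\begin{equation}\label{eq:chain}
\prod_{i}\{\tau_{j-1}(s_i,t_i),\ \tau_j(s_i,t_i)\}\ \subseteq\ R
\qquad\text{for all } s,t\in R \text{ and } 1\le j\le m
\end{equation}
holds for every $R\in\Gamma$. The product is Cartesian and runs over the coordinates of $R$.
\end{definition}

Thus each $\tau_j$ is a polymorphism of $\Gamma$, and consecutive ones can be mixed coordinate by coordinate. A \emph{slice} of $\Omega\subseteq D^X$ is a nonempty subset obtained by fixing the values of some variables, possibly none. A set is \emph{connected} if one can pass between any two of its elements, within the set, by changing one variable at a time. A distribution is \emph{pairwise Markov} if any two nonadjacent variables are independent given all the others.

\begin{theorem}\label{th:main}
For a finite constraint language $\Gamma$ over a finite domain, the following are equivalent.
\begin{enumerate}[(1)]
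\item $\Gamma$ has the Hammersley--Clifford property.
\item In every $\Gamma$-model, every pairwise Markov distribution with support $\Sol(\Cc)$ factorizes.
\item For every instance $\Cc$ over $\Gamma$, every slice of $\Sol(\Cc)$ is connected.
\item $\Gamma$ has a tolerant chain.
\end{enumerate}
\end{theorem}

When the property fails, allowing interactions of some larger fixed order does not restore it.

\begin{theorem}\label{th:failure}
Suppose that $\Gamma$ has no tolerant chain. Then there is a constant $c$ such that for every $k\ge3$ there is a $\Gamma$-model with at most $ck$ variables and clique number at most $c$ that has the following property. Some Markov random field with support $\Sol(\Cc)$ is neither a limit of distributions that factorize over $G$, nor a limit of products of functions of fewer than $k$ variables.
\end{theorem}

In the second setting no edge of $G$ is free of constraints, and the answer is different. The graph $H$ may have loops, and it is \emph{reflexive} if every vertex has one. We say that $H$ has the \emph{Hammersley--Clifford property} if, for every graph $G$, every Markov random field on $G$ with support $\Hom(G,H)$ factorizes.

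Let $H$ be connected, with at least one edge, and either bipartite or reflexive. Let $\End(H)=\Hom(H,H)$ and fix a \emph{base map} $\beta\in\End(H)$ as follows. If $H$ is bipartite, choose an edge and send each side of $H$ to the endpoint lying in that side. If $H$ is reflexive, let $\beta$ be constant.

Two endomorphisms $e,e'$ are \emph{adjacent} if they differ at exactly one vertex $a$ and, when $H$ is reflexive, $e(a)e'(a)$ is an edge. A function $\sigma:\End(H)\to\Real$ is an \emph{invariant} of $H$ if it takes equal values on adjacent endomorphisms, and the distribution on $\End(H)$ proportional to $\exp\sigma$ is a Markov random field on $H$ (with loops ignored). Both conditions are linear in $\sigma$; see~\eqref{eq:markov}.

\begin{theorem}\label{th:hom}
Let $H$ be a connected graph with at least one edge that is bipartite or reflexive. Then $H$ has the Hammersley--Clifford property if and only if $\sigma(\id)=\sigma(\beta)$ for every invariant $\sigma$ of $H$. If the property fails, then it fails on graphs $G$ of arbitrarily large girth.
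\end{theorem}

So a statement about all graphs $G$ is decided by one finite system of linear equations.

\subsubsection{Some Applications}

Tolerant chains were introduced for another purpose by Larose, Loten and Tardif~\cite{LLT07}. By their results (Theorem~\ref{th:llt} below), Theorem~\ref{th:main} has the following consequence.

\begin{corollary}\label{cor:fo}
A language $\Gamma$ has the Hammersley--Clifford property if and only if the constraint satisfaction problem for $\Gamma$ with all constants added is first-order definable. This can be tested in polynomial time.
\end{corollary}

For two values the classical safe symbol condition is essentially the whole answer. For three or more values it is not, as the example in Section~\ref{sect:sliding} shows.

\begin{corollary}\label{cor:boolean}
A language over $\{0,1\}$ has the Hammersley--Clifford property if and only if, after the constant coordinates of each relation are deleted, all relations are closed downwards or all are closed upwards.
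\end{corollary}

Theorem~\ref{th:hom} settles both points left open by~\cite{Chandgotia17}, for finite graphs $G$. Here $H\times K_2$ is the bipartite double cover of $H$.

\begin{corollary}\label{cor:hom}
\begin{enumerate}[(a)]
\item Let $H$ be any finite graph. Markov random fields with support $\Hom(G,H)$ factorize for all bipartite $G$ if and only if every component of $H\times K_2$ that has an edge satisfies the condition of Theorem~\ref{th:hom}.
\item For every $q\ge3$ there are bipartite graphs of arbitrarily large girth whose proper $q$-colorings are the support of a Markov random field that does not factorize.
\item Some connected bipartite graph with $19$ vertices and no folds has the Hammersley--Clifford property.
\item Some dismantlable graph with $5$ vertices does not have the Hammersley--Clifford property.
\end{enumerate}
\end{corollary}

\paragraph{Paper Structure:}
Section~\ref{sect:background} recalls the background and restates the problem in linear terms. Section~\ref{sect:suff} shows that a tolerant chain gives factorization. Section~\ref{sect:nec} proves the converse and completes Theorems~\ref{th:main} and~\ref{th:failure}. Graph homomorphisms are the subject of Section~\ref{sect:hom}.

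\section{Background and Notation}\label{sect:background}

The graph $G$ is always simple. Its cliques include the empty set and the single vertices. We write $N(v)$ for the set of neighbors of a vertex; in $H$ it contains $v$ when $v$ has a loop. A vertex $a$ of $H$ \emph{folds} into $a'\ne a$ if $N(a)\subseteq N(a')$, and performing the fold deletes $a$. A graph is \emph{dismantlable} if folds reduce it to a single looped vertex.

\subsection{Constraint Languages and Tolerant Chains}

Let $\Gamma^c$ be $\Gamma$ together with the unary relations $\{a\}$ for $a\in D$. The structure $\mathbf B=(D;\Gamma^c)$ is a core. In the terminology of~\cite{LLT07}, a tolerant chain is a path between the two projections in the exponential structure $\mathbf B^{\mathbf B^2}$.

\begin{theorem}[Larose, Loten and Tardif~\cite{LLT07}]\label{th:llt}
The language $\Gamma$ has a tolerant chain if and only if the class of satisfiable instances over $\Gamma^c$ is first-order definable. This can be decided in polynomial time.
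\end{theorem}

We use this theorem only for Corollary~\ref{cor:fo}. Brice\~no, Bulatov, Dalmau and Larose~\cite{BBDL21} related these conditions to connectivity and spatial mixing of solution sets. The equivalence of (3) and (4) in Theorem~\ref{th:main} is essentially theirs, and we include a short proof. The new part is the equivalence with (1) and~(2).

If $c$ is a safe symbol for $\Gamma$, then there is a tolerant chain with $m=2$: take $\tau_1(a,a)=a$ and $\tau_1(a,b)=c$ for $a\ne b$.

\subsection{Markov Functions and Gibbs Functions}\label{sect:functions}

A \emph{separation} of $G$ is a partition $X=A\sqcup S\sqcup B$ with no edge between $A$ and $B$. If $x,y\in D^X$ agree on $S$, put
\[
x'=(y_A,x_S,x_B),\qquad y'=(x_A,x_S,y_B).
\]
We call $(x,y,x',y')$ a \emph{swap}. A distribution $\mu$ is a Markov random field exactly when $\mu(x)\mu(y)=\mu(x')\mu(y')$ for all swaps. It is pairwise Markov exactly when this holds for the swaps with $|A|=|B|=1$.

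\begin{definition}
Let $\Omega\subseteq D^X$. A function $f:\Omega\to\Real$ is \emph{Markov} if
\begin{equation}\label{eq:markov}
f(x)+f(y)=f(x')+f(y')
\end{equation}
for every swap contained in $\Omega$. It is \emph{pairwise Markov} if this holds when $|A|=|B|=1$. It is \emph{Gibbs} if $f(x)=\sum_K f_K(x_K)$ on $\Omega$, for some real functions $f_K$ indexed by the cliques of $G$.
\end{definition}

Equation~\eqref{eq:markov} is trivial when $A$ or $B$ is empty.

Suppose that $\Omega$ is defined by constraints on cliques, as it is in both of our settings. Every clique lies in $A\cup S$ or in $B\cup S$, so $x,y\in\Omega$ if and only if $x',y'\in\Omega$. Hence a distribution $\mu$ with support $\Omega$ is a Markov random field if and only if $\log\mu$ is a Markov function on $\Omega$. The same holds for the pairwise property. The indicator of $\Omega$ is a product over cliques, so $\mu$ factorizes if and only if $\log\mu$ is Gibbs. The problem is therefore whether every Markov function on $\Omega$ is Gibbs.

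\section{The Hammersley--Clifford Property: Sufficiency}\label{sect:suff}

\subsection{Overview of the Proof}

\paragraph{Main ideas.}
In the positive case one compares $x$ with a reference point $z$ by replacing the coordinates of $x$ one at a time~\cite{Brook64,Besag74}. Under constraints the intermediate points may be infeasible. Connectivity gives some other path from $x$ to $z$, but that path may depend on all of $x$. A tolerant chain gives paths along which the value of each variable $v$ depends on $x_v$ alone.

\paragraph{Techniques.}
We sum the increments of $f$ along these paths. The increment of a step that changes $v$ is again pairwise Markov as a function of $x$. Once $x_v$ is fixed, it is insensitive to every variable that is not a neighbor of $v$. Repeating the argument on the increment builds up a clique, one vertex at a time.

\subsection{The Sliding Lemma}\label{sect:sliding}

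Fix a tolerant chain for $\Gamma$. Call a nonempty set $\Omega\subseteq D^X$ \emph{tolerant} if~\eqref{eq:chain} holds with $R=\Omega$. Every nonempty $\Sol(\Cc)$ is tolerant, since~\eqref{eq:chain} can be checked on each constraint. Slices of a tolerant set are tolerant, because $\tau_j(a,a)=a$.

We say that $f:\Omega\to\Real$ \emph{ignores} $u\in X$ if $f(x)=f(y)$ whenever $x,y\in\Omega$ agree outside $u$.

\begin{lemma}[Sliding Lemma]\label{lem:sliding}
Let $G$ be any graph on $X$, let $\Omega$ be tolerant, and let $W\subseteq X$. Suppose that $f:\Omega\to\Real$ is pairwise Markov and ignores every variable outside $W$. Then $f(x)=\sum_K f_K(x_K)$ on $\Omega$, where $K$ ranges over the cliques contained in $W$.
\end{lemma}

\begin{proof}
We use induction on $|W|$, for all tolerant sets at once. Fix $z\in\Omega$ and an order of $X$. Pass from the map $x\mapsto(\tau_{j-1}(x_v,z_v))_v$ to the map $x\mapsto(\tau_j(x_v,z_v))_v$ by switching the coordinates one at a time, and do so for $j=1,\dots,m$. By~\eqref{eq:chain} this gives maps $\varphi^0,\dots,\varphi^M:\Omega\to\Omega$ such that:
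\begin{enumerate}[(i)]
\item $\varphi^0(x)=x$ and $\varphi^M(x)=z$;
\item the coordinate $\varphi^t(x)_v$ depends only on $x_v$;
\item for each $t\ge1$ there is a variable $v_t$ such that $\varphi^{t-1}(x)$ and $\varphi^t(x)$ agree outside $v_t$ for all $x$.
\end{enumerate}
Put $g_t=f\circ\varphi^{t-1}-f\circ\varphi^t$, so that $f=f(z)+\sum_t g_t$. If $v_t\notin W$ then $g_t=0$. This proves the lemma for $W=\emptyset$.

Now let $v=v_t\in W$. By (ii), each $\varphi^t$ maps a swap to a swap for the same separation. So $g_t$ is pairwise Markov. Let $g_{t,a}$ be its restriction to a slice $\Omega_a=\{x\in\Omega:x_v=a\}$. We claim that $g_{t,a}$ ignores every $u\notin W\cap N(v)$.

Let $x\ne y$ in $\Omega_a$ agree outside $u$, so that $u\neq v$. If $u\notin W$, then $f\circ\varphi^{t-1}$ and $f\circ\varphi^t$ both ignore $u$, by (ii). Otherwise $u$ is not adjacent to $v$. By (ii) and (iii),
\[
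\big(\varphi^{t-1}(x),\ \varphi^t(y),\ \varphi^{t-1}(y),\ \varphi^t(x)\big)
\]
is then a swap with $A=\{u\}$ and $B=\{v\}$. Equation~\eqref{eq:markov} for this swap reads $g_t(x)=g_t(y)$. This proves the claim.

The slice $\Omega_a$ is tolerant and $|W\cap N(v)|<|W|$. By induction, $g_{t,a}(x)=\sum_K g_{t,a,K}(x_K)$, where $K$ ranges over the cliques in $W\cap N(v)$. Therefore
\[
g_t(x)=\sum_K g_{t,x_v,K}(x_K)\qquad(x\in\Omega).
\]
The term indexed by $K$ depends only on the variables of $K\cup\{v\}$, which is a clique contained in $W$.
\end{proof}

Taking $\Omega=\Sol(\Cc)$ and $W=X$ proves $(4)\Rightarrow(2)$ in Theorem~\ref{th:main}. In particular it reproves the safe symbol theorem.

\paragraph{Example: decreasing levels.}
Let $D=\{0,\dots,k\}$ with $k\ge2$, and let
\[
R=\{(a,b): b\le\max(a-1,0)\}.
\]
A safe symbol $c$ would need $(0,c)\in R$ and $(c,1)\in R$, so there is none. For $0\le j\le k$ let $\tau_j(a,b)=\min(a,b)$ if $a\le j$, and $\tau_j(a,b)=a$ otherwise. Take $w$ in the product in~\eqref{eq:chain}. If $w_1=s_1$, then $w\in R$ because $w_2\le s_2$. Otherwise $w_1=t_1<s_1\le j$. Then $s_2\le j-1$, so $w_2\le t_2$ and again $w\in R$. Since $\tau_k=\min$ is symmetric, the chain can be continued with $\tau_{k-1}(b,a),\dots,\tau_0(b,a)$. So $\{R\}$ has the Hammersley--Clifford property.

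\section{The Hammersley--Clifford Property: Necessity}\label{sect:nec}

We first obtain a chain from connectivity. We then turn a disconnected slice into a Markov random field that does not factorize. Neither construction introduces constraints with repeated variables.

\begin{lemma}\label{lem:chain}
If every slice of the solution set of every instance over $\Gamma$ is connected, then $\Gamma$ has a tolerant chain.
\end{lemma}

\begin{proof}
Let $r\ge1$ bound the arities in $\Gamma$ and put $n=|D|(r+1)$. Take variables $(a,b,i)$ for $a,b\in D$ and $1\le i\le n$. For each $R\in\Gamma$ of arity $k$, all $s,t\in R$ and all distinct $i_1,\dots,i_k$, impose the constraint
\[
R\big((s_1,t_1,i_1),\dots,(s_k,t_k,i_k)\big).
\]
Consider the slice in which each $(a,a,i)$ has value $a$. It contains the assignments $(a,b,i)\mapsto a$ and $(a,b,i)\mapsto b$. Join the first to the second by a path $y^0,\dots,y^m$ in the slice that changes one variable at each step.

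Let $\tau_j(a,b)$ be a most frequent value of $y^j$ on the $n$ variables $(a,b,i)$. Then $\tau_0$ and $\tau_m$ are the projections and $\tau_j(a,a)=a$. A most frequent value occurs at least $r+1$ times. Hence $y^j$ takes each of the values $\tau_{j-1}(a,b)$ and $\tau_j(a,b)$ on at least $r$ of these variables. Given $w$ in the product in~\eqref{eq:chain}, we can therefore choose distinct $i_1,\dots,i_k$ with $y^j(s_\ell,t_\ell,i_\ell)=w_\ell$ for all $\ell$. Since $y^j$ is a solution, $w\in R$.
\end{proof}

\begin{lemma}\label{lem:gadget}
If the solution set of some instance over $\Gamma$ has a disconnected slice, then the conclusion of Theorem~\ref{th:failure} holds.
\end{lemma}

\begin{proof}
Choose a disconnected slice $\Sigma$ with as few unfixed variables as possible. Let it be given by $x_Y=\eta$, and let $Z$ be the set of remaining variables. Then $|Z|\ge2$. Two elements in different components of $\Sigma$ differ at every variable of $Z$, since otherwise we could fix one more variable. Let $\chi:\Sigma\to\{0,1\}$ be the indicator of one component. It is not constant, and
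\begin{equation}\label{eq:read}
\text{for each } w\in Z,\text{ the value } x_w \text{ determines }\chi(x).
\end{equation}

Form an instance $\Cc$ from $k$ copies of the given one. The copies share the variables $Y$ and have disjoint copies $Z_1,\dots,Z_k$ of $Z$. Pick distinct $u_i,v_i\in Z_i$. In the graph $G$, join each variable of $Y$ to all other variables, make each $Z_i$ a clique, and join $u_i$ to $v_j$ for all $i\ne j$. This is a $\Gamma$-model. A clique that meets more than one of the sets $Z_i$ has exactly two vertices outside $Y$, of the form $u_i$ and $v_j$. So every clique meets at most two of the $Z_i$, and $c=|Y|+|Z|$ gives the stated size bounds.

Define $f$ on $\Sol(\Cc)$ by
\[
f(x)=\prod_{i=1}^k\chi(\eta,x_{Z_i})\quad\text{if }x_Y=\eta,
\qquad f(x)=0\quad\text{otherwise.}
\]
We check that $f$ is Markov. Take a swap in $\Sol(\Cc)$ with $A$ and $B$ nonempty. Then $Y\subseteq S$, and we may assume $x_Y=\eta$. If $Z_i$ meets $S$, then by~\eqref{eq:read} the $i$-th factor is the same at all four points. The sets $Z_i$ that avoid $S$ are cliques, and any two of them are joined by an edge. So they all lie in $A$ or all lie in $B$, say in $A$. Then $f(x)=f(y')$ and $f(y)=f(x')$, which gives~\eqref{eq:markov}.

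Let $\mu$ be the Markov random field proportional to $\exp f$ on $\Sol(\Cc)$. Choose $s^0,s^1\in\Sigma$ with $\chi(s^0)=0$ and $\chi(s^1)=1$. For $\epsilon\in\{0,1\}^k$ let $x^\epsilon$ be the solution that equals $s^{\epsilon_i}$ on the $i$-th copy. Suppose that $\nu$ is a product of functions, each of which involves no variable of some $Z_i$. For each factor, changing that $\epsilon_i$ preserves its value and switches the parity of $|\epsilon|=\sum_i\epsilon_i$. Hence
\[
\prod_{|\epsilon|\text{ even}}\nu(x^\epsilon)=\prod_{|\epsilon|\text{ odd}}\nu(x^\epsilon).
\]
This equation passes to limits. It applies to products of functions of fewer than $k$ variables and, since $k\ge3$, to products over cliques. It fails for $\mu$, because $f(x^\epsilon)=\epsilon_1\cdots\epsilon_k$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:failure}]
Lemma~\ref{lem:sliding} gives $(4)\Rightarrow(2)$, and $(2)\Rightarrow(1)$ is immediate. Lemma~\ref{lem:gadget} gives $(1)\Rightarrow(3)$, and Lemma~\ref{lem:chain} gives $(3)\Rightarrow(4)$. The last two lemmas together prove Theorem~\ref{th:failure}.
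\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:boolean}]
In a tolerant chain, let $\tau_j$ be the first operation different from $\tau_0$. Then $\tau_j(1,0)=0$ or $\tau_j(0,1)=1$. Suppose the former. Let $s\in R$ have $s_i=1$ at a non-constant coordinate $i$, and choose $t\in R$ with $t_i=0$. By~\eqref{eq:chain}, the tuple obtained from $s$ by setting $s_i=0$ lies in $R$. The other case is symmetric. Conversely, under the stated condition, $m=2$ with $\tau_1=\min$ or $\tau_1=\max$ gives a tolerant chain.
\end{proof}

\section{Graph Homomorphisms}\label{sect:hom}

In Sections~\ref{sect:homsuff} and~\ref{sect:homnec}, $H$ is as in Theorem~\ref{th:hom} and $h=|V(H)|$. By Section~\ref{sect:functions}, an invariant is a Markov function on $\End(H)$ that agrees on adjacent endomorphisms.

To prove that Markov functions are Gibbs, it is enough to treat connected $G$. Indeed, fix $z\in\Hom(G,H)$. The swaps with $S=\emptyset$ give
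\[
f(x)-f(z)=\sum_C\big(f(x_C,z_{X\setminus C})-f(z)\big),
\]
where $C$ ranges over the components of $G$. Each term is a Markov function on its component.

\subsection{From Invariants to Factorization}\label{sect:homsuff}

We write $z^{v\to p}$ for the assignment $z$ with the value at $v$ replaced by $p$. In the bipartite case, the use of a star-shaped configuration in the next proof follows Chandgotia~\cite{Chandgotia17}.

\begin{lemma}\label{lem:step}
Let $G$ be connected, let $f$ be a Markov function on $\Hom(G,H)$, and let $e,e'\in\End(H)$ be adjacent. Then $x\mapsto f(e\circ x)-f(e'\circ x)$ is Gibbs.
\end{lemma}

\begin{proof}
We may assume $\Hom(G,H)\ne\emptyset$, so $G$ is bipartite if $H$ is. Let $e$ and $e'$ differ at $a$. Put $p=e(a)$, $q=e'(a)$ and $U=N(p)\cap N(q)$. If $H$ is reflexive, then $p\in U$. If $H$ is bipartite, then $U$ contains the image of any neighbor of $a$. So $U$ is nonempty.

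Fix $v\in X$ and let $\Omega_v=\Hom(G[N(v)],H[U])$. Extend each $w\in\Omega_v$ to an assignment $\hat w$ on $X$ as follows.
\begin{itemize}
\item If $H$ is reflexive, use the value $p$ outside $N(v)$.
\item If $H$ is bipartite, use $p$ on the side of $G$ that contains $v$, and a fixed element of $U$ on the remaining vertices outside $N(v)$.
\end{itemize}
In both cases $\hat w$ and $\hat w^{v\to q}$ are homomorphisms. Put
\[
r_v(w)=f(\hat w)-f(\hat w^{v\to q}).
\]
A swap in $\Omega_v$ extends to a swap on $G$ when all vertices outside $N(v)$ are added to $S$. So $r_v$ is a Markov function for the graph $G[N(v)]$. The set $\Omega_v$ has a safe symbol: it is $p$ in the reflexive case, and in the bipartite case $G[N(v)]$ has no edges. By Lemma~\ref{lem:sliding}, $r_v$ is Gibbs on $G[N(v)]$.

Suppose that $z^{v\to p}$ and $z^{v\to q}$ are both homomorphisms. Then $w=z_{N(v)}$ lies in $\Omega_v$. Apply~\eqref{eq:markov} to $z^{v\to p}$ and $\hat w^{v\to q}$, with $A=\{v\}$ and $S=N(v)$. This gives
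\begin{equation}\label{eq:local}
f(z^{v\to p})-f(z^{v\to q})=r_v(z_{N(v)}).
\end{equation}

Now order $X$ as $v_1,\dots,v_n$. Let $\varphi^t(x)$ equal $e'\circ x$ on $v_1,\dots,v_t$ and $e\circ x$ elsewhere. This is a homomorphism. On an edge whose ends are not both sent to $a$ by $x$, it agrees with $e\circ x$ or with $e'\circ x$. If both ends are sent to $a$, then $H$ is reflexive and $pq$ is an edge.

The difference $f(\varphi^{t-1}(x))-f(\varphi^t(x))$ is zero unless $x_{v_t}=a$. In that case it equals $r_{v_t}(\varphi^t(x)_{N(v_t)})$, by~\eqref{eq:local}. Each coordinate $\varphi^t(x)_u$ depends only on $x_u$. So the difference is a sum of functions of $x_{K\cup\{v_t\}}$, where $K$ ranges over the cliques in $N(v_t)$. Summing over $t$ proves the lemma.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{th:hom}]
Let $\delta_e$ denote the unit vectors of $\Real^{\End(H)}$. The invariants form the annihilator of two families of vectors:
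\begin{itemize}
\item $\delta_{e_1}+\delta_{e_2}-\delta_{e_1'}-\delta_{e_2'}$ for the swaps $(e_1,e_2,e_1',e_2')$ in $\End(H)$;
\item $\delta_e-\delta_{e'}$ for adjacent $e,e'$.
\end{itemize}
By hypothesis and linear duality, $\delta_{\id}-\delta_\beta$ is a linear combination of these vectors.

Let $G$ be connected, let $f$ be Markov on $\Hom(G,H)$, and let $x\in\Hom(G,H)$. Apply the linear functional $\delta_e\mapsto f(e\circ x)$. The preimage under $x$ of a separation of $H$ is a separation of $G$. Hence composition with $x$ turns swaps into swaps, and the functional vanishes on the first family. We obtain
\[
f(x)=f(\beta\circ x)+\sum_{e,e'\text{ adjacent}}\lambda_{e,e'}\big(f(e\circ x)-f(e'\circ x)\big),
\]
with coefficients that do not depend on $x$. The sum is Gibbs by Lemma~\ref{lem:step}. Since $G$ is connected, $\beta\circ x$ is determined by the value of $x$ at one vertex. So the first term is Gibbs too.
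\end{proof}

\subsection{Lifting an Invariant}\label{sect:homnec}

We need sparse graphs that behave, on large sets of vertices, like a blow-up of $H$. The construction is the deletion argument of Erd\H{o}s~\cite{Erdos59}. Both it and the passage to frequent values below are standard in the theory of sparse graphs with prescribed homomorphisms; see~\cite{NZ04}.

\begin{lemma}\label{lem:sparse}
For every $\varepsilon>0$ and every $\ell$, there are a graph $G$ of girth greater than $\ell$ and a homomorphism $\pi:G\to H$, whose fibers $V_a=\pi^{-1}(a)$ have a common size $n$, such that:
\begin{enumerate}[(i)]
\item if $ab$ is an edge or a loop of $H$, and $P\subseteq V_a$ and $Q\subseteq V_b$ each have at least $\varepsilon n$ elements, then some edge of $G$ joins $P$ to $Q$;
\item every ball of radius $h$ in $G$ has fewer than $n/4$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Take disjoint sets $V_a$ of size $n$. Join distinct vertices $u,v$ with $\pi(u)\pi(v)\in E(H)$ independently with probability $(\log n)^2/n$. The following three events have probability tending to $1$.

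First, all degrees are at most $2h(\log n)^2$, by Chernoff's inequality. Second, there are fewer than $n$ cycles of length at most $\ell$, since their expected number is $O((\log n)^{2\ell})$. Third, any two disjoint sets of size $\lfloor\varepsilon n/2\rfloor$, in the fibers over the ends of an edge or loop, are joined by at least $n$ edges. For one pair of sets this fails with probability $\exp(-\Omega(n(\log n)^2))$, and there are at most $4^{hn}$ pairs.

Take $n$ large and delete one edge from each short cycle. Then (ii) holds. So does (i), because $P$ and $Q$ contain disjoint subsets of size $\lfloor\varepsilon n/2\rfloor$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{th:hom}]
Let $\sigma$ be an invariant with $\sigma(\id)\ne\sigma(\beta)$. Take $G$ and $\pi$ from Lemma~\ref{lem:sparse}, with $\varepsilon=1/(3h^2)$ and any $\ell\ge10h$.

\medskip\noindent\emph{The function.}
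For $x\in\Hom(G,H)$, let $L_x(a)$ be the nonempty set of values that $x$ takes at least $\varepsilon n$ times on $V_a$. A \emph{profile} of $x$ is a map $e$ with $e(a)\in L_x(a)$ for all $a$. By (i), whenever $ab$ is an edge or a loop, every element of $L_x(a)$ is adjacent to every element of $L_x(b)$. So every profile is an endomorphism, and two profiles of $x$ that differ at one vertex are adjacent. It follows that $\sigma$ takes the same value on all profiles of $x$. Let $f(x)$ be this value.

\medskip\noindent\emph{The function is Markov.}
Let $(x,y,x',y')$ be a swap in $\Hom(G,H)$ for a separation $(A,S,B)$. Label each vertex $v$ by $x_v$, by $y_v$, and by the part that contains $v$. There are at most $3h^2$ labels. In each $V_a$ choose a label that occurs at least $\varepsilon n$ times.

These choices define a partition $(\bar A,\bar S,\bar B)$ of $V(H)$, and maps $\bar x,\bar y$ that agree on $\bar S$. By (i), no edge of $H$ joins $\bar A$ to $\bar B$. The four members of the resulting swap $(\bar x,\bar y,\bar x',\bar y')$ are profiles of $x,y,x',y'$, respectively. So~\eqref{eq:markov} for $\sigma$ gives~\eqref{eq:markov} for $f$.

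\medskip\noindent\emph{The function is not Gibbs.}
Put $b=\beta\circ\pi$. For each $a\in V(H)$ fix a walk $a=w_0(a),w_1(a),\dots,w_h(a)$ in $H$ that ends in the image of $\beta$. For a vertex $v$ of $G$ define
\[
x^v(t)=
\begin{cases}
w_{\dist(t,v)}(\pi(v))&\text{if }\dist(t,v)\le h,\\
b(t)&\text{otherwise.}
\end{cases}
\]
The two formulas agree at distance $h$; in the bipartite case this follows from parity. The ball of radius $h$ induces a tree, so $x^v$ is a homomorphism.

For an edge $uv$ of $G$, let $x^{uv}(t)=x^u(t)$ if $\dist(t,u)\le\dist(t,v)$, and $x^{uv}(t)=x^v(t)$ otherwise. This map agrees with $\pi$ on $uv$. By the girth assumption, it agrees with $x^u$ or with $x^v$ on every other edge. So it is a homomorphism too.

We claim that every Gibbs function $g$ on $\Hom(G,H)$ satisfies
\begin{equation}\label{eq:tree}
g(\pi)-g(b)=\sum_{uv\in E(G)}\big(g(x^{uv})-g(b)\big)-\sum_{v\in V(G)}(\deg v-1)\big(g(x^v)-g(b)\big).
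\end{equation}
Since $G$ has no triangles, we may assume by linearity that $g$ depends only on the values on $K$, where $K$ is a vertex or an edge, and that $g(b)=0$. Only vertices within distance $h$ of $K$, and edges incident with them, contribute. The vertices within distance $h+1$ of $K$ induce a tree whose distances are those of $G$.

Assign each of these edges $uv\ne K$ to its endpoint $v$ nearer to $K$. Then $x^{uv}$ and $x^v$ agree on $K$, so $g(x^{uv})=g(x^v)$. Each vertex $v$ within distance $h$ of $K$ receives $\deg v-1$ edges, except that it receives $\deg v$ edges if $K=\{v\}$. So everything on the right of~\eqref{eq:tree} cancels except one term $g(x^K)$. This term equals $g(\pi)$, which proves the claim.

By (ii), each $x^v$ and each $x^{uv}$ differs from $b$ at fewer than $n/2$ vertices. So they all have $\beta$ as a profile, as does $b$, and the right side of~\eqref{eq:tree} vanishes for $f$. The map $\pi$ has profile $\id$, so the left side is $\sigma(\id)-\sigma(\beta)\ne0$. Hence $f$ is not Gibbs.
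\end{proof}

\subsection{Colorings, Folds and Dismantlable Graphs}

Two simple lemmas prepare the proof of Corollary~\ref{cor:hom}.

\begin{lemma}\label{lem:split}
Let $G$ be connected. Let $\Omega\subseteq D^X$ be partitioned so that elements of different parts differ at every variable. Then all Markov functions on $\Omega$ are Gibbs if and only if this holds on every part.
\end{lemma}

\begin{proof}
A swap with $A$ and $B$ nonempty has $S\ne\emptyset$, so it lies in one part. Hence a Markov function on one part, extended by zero, is Markov on $\Omega$. This gives one direction. For the other, choose Gibbs representations on the parts that use only nonempty cliques. They combine into one, since $x_K$ determines the part that contains $x$.
\end{proof}

\begin{lemma}\label{lem:fold}
Let $H$ be connected and bipartite, and let $\sigma$ be an invariant. Suppose that $e\in\End(H)$ preserves the two sides, and that its image lies in a connected induced subgraph $H'$ that folds down to an edge. Then $\sigma(e)=\sigma(\beta)$.
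\end{lemma}

\begin{proof}
If $a$ folds into $a'$ in $H'$, change the values of $e$ on $e^{-1}(a)$ to $a'$, one vertex at a time. Consecutive maps are adjacent endomorphisms. Repeating this leads to a side-preserving map onto an edge. Two such maps whose edges share a vertex are joined in the same way. Since $H$ is connected, we reach $\beta$.
\end{proof}

If $H$ is dismantlable, then $H\times K_2$ folds down to an edge. So Lemma~\ref{lem:fold} and part (a) below recover Chandgotia's theorem on dismantlable graphs for finite $G$.

\begin{proof}[Proof of Corollary~\ref{cor:hom}]
(a) Let $G$ be connected and bipartite, with at least one edge. Partition $\Hom(G,H\times K_2)$ by the induced map to $K_2$. Each of the two parts is a copy of $\Hom(G,H)$. The same set can also be partitioned by the component of $H\times K_2$ that contains the image. Apply Lemma~\ref{lem:split} to both partitions, and then apply Theorem~\ref{th:hom}.

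\medskip
(b) The graph $K_q\times K_2$ is connected. It has vertices $a_i,b_i$ for $1\le i\le q$, and edges $a_ib_j$ for $i\ne j$. Each permutation of the indices gives an automorphism. Let $\sigma$ be the sign on these automorphisms, and zero on all other endomorphisms.

For such an automorphism, the values on $N(v)$ determine the value at $v$. So no endomorphism is adjacent to it, and $\sigma$ agrees on adjacent endomorphisms. To check~\eqref{eq:markov}, we may assume that one of the four maps is such an automorphism. By symmetry, and after composing with its inverse, we may take $x=\id$.

Move to $S$ every vertex at which $y=x$. If $A$ or $B$ becomes empty, we are done. Otherwise each of them contains an edge, because every changed vertex has a changed neighbor. As there is no edge between them, $A=\{a_i,b_j\}$ and $B=\{a_j,b_i\}$ for some $i\ne j$. The fixed vertices then force $y$ to be the transposition of $i$ and $j$, and $x',y'$ are not injective. So~\eqref{eq:markov} reads $1-1=0+0$.

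Thus $\sigma$ is an invariant with $\sigma(\id)=1$ and $\sigma(\beta)=0$. Now use Theorem~\ref{th:hom} and the argument of (a).

\medskip
(c) Let $H_1$ be the bipartite graph with sides $\{p,c,d_1,d_2,s\}$ and $\{u_1,u_2,v_1,v_2,w\}$, where
\[
N(u_i)=\{p,c,d_i\},\qquad N(v_i)=\{s,c,d_i\},\qquad N(w)=\{s,d_1,d_2\}.
\]
The only inclusion between neighborhoods of distinct vertices is $N(p)\subseteq N(c)$. Fold $p$ into $c$, then each $u_i$ into $v_i$, and then $c,d_1,d_2$ into $s$. A star remains, so $H_1$ folds down to an edge.

Let $H$ consist of $H_1$ and a second copy $H_2$, glued at $p$. It has $19$ vertices. It has no folds, because $p$ now has neighbors in both copies. Let $y\in\End(H)$ fix $p$, map $H_1$ onto an edge of $H_2$ at $p$, and map $H_2$ onto an edge of $H_1$ at $p$. Use the separation with $S=\{p\}$ between the two copies to form a swap $(\id,y,x',y')$.

The image of $y$ is a path, and the images of $x'$ and $y'$ are the two copies. By Lemma~\ref{lem:fold}, every invariant takes the value $\sigma(\beta)$ on all three. Then~\eqref{eq:markov} gives $\sigma(\id)=\sigma(\beta)$, and Theorem~\ref{th:hom} applies.

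\medskip
(d) Let $H$ consist of a triangle $K_3$ and two nonadjacent vertices $a$ and $c$, both joined to the whole triangle, with a loop at $c$ only. First $a$, and then each vertex of the triangle, folds into $c$. So $H$ is dismantlable.

By (b) there are a graph $G_0$ and a Markov function $f_0$ on $\Hom(G_0,K_3)$ that is not Gibbs. Let $G$ be $G_0$ with a new vertex $v$ joined to all the others. The homomorphisms $G\to H$ with $x_v=a$ correspond exactly to $\Hom(G_0,K_3)$. Let $f$ equal $f_0$ on them and $0$ elsewhere. Every separation with $A$ and $B$ nonempty has $v\in S$, so $f$ is Markov. If $f$ were Gibbs, setting $x_v=a$ would show that $f_0$ is Gibbs.
\end{proof}

\section{Conclusions and Future Directions}

For finite constraint languages, the Hammersley--Clifford theorem holds exactly when fixing variables never disconnects a solution set. For homomorphisms from bipartite graphs, and into reflexive graphs, it is decided by a linear condition on the endomorphisms of a single graph.

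Two problems remain. The first is to classify the graphs $H$ that are neither bipartite nor reflexive, when $G$ is arbitrary and every edge is constrained. Corollary~\ref{cor:hom}(d) shows that the neighborhoods of unlooped vertices create further obstructions there. The second is to extend the two criteria to infinite graphs, where one also asks for interactions that respect the symmetries of the field.

\end{document}
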